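# Aggregating Quantum Networks Optimally

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum packet can be encoded into photons that travel along several lossy paths. We determine how much of the code each photon should carry, and how well any code can then perform. The answer is a water-filling rule: the load of a photon is proportional to the log-odds of its arrival, until the photon is full. For a fixed set of paths and photons of large enough dimension, this rule gives the smallest infidelity of all quantum codes to within a constant factor, uniformly in the packet size below capacity. Loading the photons equally can be exponentially worse. Above capacity we prove a bound that factorizes over the paths. It gives a single-letter strong converse exponent in the limit of large photon dimension, and quantum Reed-Solomon codes attain this exponent.

## I. Introduction

A quantum internet [1] will have to move fragile states between distant nodes, and photon loss is one of its main obstacles. Error correction protects against loss, but a busy network may have no single path with enough free resources to carry a whole codeword.

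Lo Piparo, Hanks, Nemoto and Munro [2] proposed to aggregate paths in this situation. They divided a quantum Reed-Solomon (QRS) code between two channels and showed that a good channel can compensate for a poor one. With quantum multiplexing [3] they also saved photons, by letting those in the better channel carry more of the code. Later work included delays and competing users [4,5]. These studies evaluate particular codes and particular placements. They leave a basic question open: *given the paths and the photons, how much should each photon carry, and can any other code do better?*

Much has recently been learned about one path of identical photons, which is the erasure channel [6]. Kondra *et al.* [7] proved an exponential strong converse. Cheng and Tomamichel [8] expressed the strong converse exponent of any channel through a regularized Rényi quantity. Cheng [9] found the second-order rate for infidelities below one half, and Wilde [10] for all infidelities. Mao and Fang [11] found the error exponent above a critical rate. Related limits are known for carriers of unrestricted size [12], and for unequal carriers with a fixed list of erasure patterns [13]. These results do not say how to load paths with different losses. Classically, log-odds weights are familiar from voting [14], quorum systems [15] and distributed storage [16].

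Here we answer the question for arbitrary encoders and decoders. Section II introduces QRS codes with unequal loads and a no-cloning inequality. Section III gives the optimal loads below capacity and our main result. Section IV treats packets that exceed the capacity, and Section V concludes. The longer proofs are in the Appendices.

## II. The quantum Reed-Solomon code with unequal loads

Let Alice and Bob be joined by $M$ paths. Path $j$ carries $n_j$ photons, each able to hold $c_j$ qudits of dimension $d$, where $c_j$ is a positive integer. Each of these photons arrives independently with probability $p_j\in(0,1)$, and Bob knows which ones arrive. We write $q_j=1-p_j$, $n=\sum_jn_j$ and $c_{\max}=\max_jc_j$. A group of photons that is used only when all of them arrive, as in Ref. [2], counts as one photon. Local operations are ideal, and there is no feedback or prior entanglement.

The packet consists of $k$ qudits and has dimension $K=d^k$. Our figure of merit is the entanglement fidelity
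$$F=\sum_S\mu(S)F_S ,$$
where $\mu(S)$ is the probability that exactly the photons in $S$ arrive and $F_S$ is the fidelity in that event. A scheme that delivers the packet intact with probability $P$ has $F\ge P$. Upper bounds on $F$ therefore also bound the success probability used in Ref. [2]. We write $\varepsilon(k)$ for the smallest value of $1-F$ over all encoders and decoders.

For a prime power $d>N$ and any $k\le N$, a QRS code of length $N$ recovers $k$ qudits from any $(N+k)/2$ or more of its symbols [17,18]. When $N-k$ is odd, one takes the code of length $N+1$ and drops a symbol. We place $w_j\le c_j$ symbols on each photon of path $j$ and call $w_j$ its *load*, so that $N=\sum_jn_jw_j$. If $s_j$ photons arrive on path $j$, recovery succeeds when
$$X(\mathbf s)=\sum_jw_j(2s_j-n_j)\ \ge\ k. \tag{1}$$
Fractional loads are also possible. If $d=d_0^L$ with a prime power $d_0>LN$, a code over the smaller alphabet allows loads in steps of $1/L$, with the same condition (1).

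Our limits on other codes all come from no-cloning. Let $D_{S\cap T}$ be the total dimension of the photons common to two sets $S$ and $T$. Every code obeys
$$F_S+F_T\le 1+D_{S\cap T}/K. \tag{2}$$
This follows from the overlap lemma of Ref. [7], which we prove in the form we need in Appendix A.

## III. Optimal quantum network aggregation - I

In this Section we find the best loads for packets below capacity. We begin with a small example and use the threshold success probability $0.995$ of Ref. [2].

Alice wants to send one qudit with $d=17$. She has five photons with $p_1=0.9$ and five with $p_2=0.75$, each able to hold two qudits. With equal loads, a QRS code on her best 1, 3, 5, 7 or 9 photons fails with probability $0.1$, $0.028$, $0.00856$, $0.00856$ or $0.00742$. An even number of photons does no better, so the threshold is missed. She can instead use the $[[15,1,8]]_{17}$ code with loads $w_1=2$ and $w_2=1$. This fails with probability
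$$0.0729\times\tfrac{16}{1024}+0.0081\times\tfrac{376}{1024}+0.00046\simeq0.00457, \tag{3}$$
where the terms correspond to losing two, three, and at least four photons on path 1. The threshold is now met.

To see whether any code does better, let $\mu(\mathbf s)$ be the probability of the arrival counts $\mathbf s\in\mathbb Z^M$. Let $e(\mathbf s)$ be the average of $1-F_S$ over sets with those counts. Choose integers $u_j\ge0$ with $\sum_jc_ju_j\le k-1$, and reflect the counts according to
$$s_j'=n_j+u_j-s_j .$$
Whenever $\mathbf s$ and $\mathbf s'$ are both possible, there are sets with these counts that share exactly $u_j$ photons on path $j$. Averaging Eq. (2) over permutations within each path gives $e(\mathbf s)+e(\mathbf s')\ge1-1/d$. Since the reflection is its own inverse,
$$\varepsilon(k)\ge\Big(1-\frac1d\Big)\,\frac12\sum_{\mathbf s}\min\{\mu(\mathbf s),\mu(\mathbf s')\}. \tag{4}$$
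This is a multipath form of the pairing of erasure counts in Ref. [9].

In our example we take $u_j=0$. The odds $p_j/q_j$ are 9 and 3, so $\mu(\mathbf s')/\mu(\mathbf s)=3^{-X(\mathbf s)}$, and $X$ is odd. The half-sum in Eq. (4) then equals the failure probability (3). No code on these ten photons has an infidelity below $16/17$ of that value, however strongly they are multiplexed.

Larger packets do not fit with such loads, because the best photons become full. Let us turn to the general rule. A path with $p_j<1/2$ will receive no load. Raising its $p_j$ to $1/2$ cannot increase $\varepsilon(k)$, since Bob can discard photons at random. In this Section we may therefore assume $p_j\ge1/2$. The capacity is then $C=\sum_jn_jc_j(2p_j-1)$ qudits.

Put $\ell_j=\ln(p_j/q_j)$. For $1\le k<C$, let $\theta>0$ be the unique solution of
$$\sum_jn_jc_j\max\{0,\tanh(\ell_j/2-\theta c_j)\}=k. \tag{5}$$
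The *water-filling loads* are
$$w_j=\min\Big\{c_j,\ \frac{\ell_j}{2\theta}\Big\}. \tag{6}$$
With these loads in Eq. (1), define
$$Q(x)=\Pr(X<x),\qquad \Lambda=e^{\theta k}\prod_j\big(p_je^{-\theta w_j}+q_je^{\theta w_j}\big)^{n_j}. \tag{7}$$
Whenever a QRS code can realize these loads, it sends $x$ qudits with success probability $1-Q(x)$.

**Result 1.** *Fix $M$, the $p_j$, the $c_j$ and $\gamma>0$. There is a constant $A$ such that the following holds for all $n\ge A$, all $n_j\ge\gamma n$ and all integers $1\le k<C$. For every $d\ge2$,*
$$\varepsilon(k)\ \ge\ \Big(1-\frac1d\Big)\Big(1-\frac A{\sqrt n}\Big)\,Q(k-c_{\max}). \tag{8}$$
*For $d\ge n^A$, a code with the loads (6), rounded down to integer dimensions, achieves*
$$\varepsilon(k)\ \le\ \Big(1+\frac Ad\Big)\,Q(k+2). \tag{9}$$
*For $|x-k|\le c_{\max}+2$,*
$$\frac1A\,\frac{\Lambda}{1+\theta\sqrt n}\ \le\ Q(x)\ \le\ A\,\frac{\Lambda}{1+\theta\sqrt n}. \tag{10}$$
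*If the loads are integers, the condition $d\ge n^A$ can be replaced by $e^\theta\le\kappa d$ for any fixed $\kappa<1$, with $A$ depending also on $\kappa$.*

The proof is in Appendix B. Equation (8) says that, up to its two prefactors, no code gains more than the contents of one photon over the water-filled QRS code. Equations (8)–(10) together fix the optimal infidelity to within a constant factor, from constant errors down to exponentially small ones. The bound (9) uses a random subspace code and needs only $O(\log n)$ qubits per photon.

The rule has a simple reading. In the most likely failures, a photon that is not full arrives with probability exactly one half. A larger load would put more of the code on photons that are more often lost than received in those events.

We can now see when equal loading is wasteful. Take two paths with $c_1=c_2=1$ and $p_1>p_2>1/2$. By Eq. (5), the weaker path has $w_2<1$ exactly when
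$$k<n_1\,\frac{p_1-p_2}{p_1q_2+p_2q_1}. \tag{11}$$
At any fixed rate in this range, including the single-qudit packets of Ref. [2], a QRS code that fills all the photons fails exponentially more often than the optimum (Appendix B).

The effect is already visible at the sizes considered in Ref. [2]. One operating point reported there meets the threshold with 20 qudits arriving with probability $0.9^2=0.81$ and 23 with probability $0.757^2\simeq0.57$. The log-odds of the second path are only about one fifth of those of the first. Even leaving it empty is better than filling it. A $[[19,1,10]]_{43}$ code on the first path fails with probability $1.04\times10^{-3}$, against $5\times10^{-3}$ for all 43 qudits.

Result 1 also applies to one path at fixed $d$. For $c_1=1$, the condition $e^\theta<d$ covers the rates strictly between the critical rate of Ref. [11] and the capacity. There we obtain the order of the prefactor as well as the exponent. For one path and large enough $d$, the shift and the $1/\sqrt n$ term can be removed altogether.

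**Result 2.** *Let $M=1$ and $c_1=1$, with $1\le k\le n(2p-1)$ and $n-k$ even. Let $P_f$ be the probability that fewer than $(n+k)/2$ photons arrive. For every prime power $d>n$,*
$$(1-1/d)\,P_f\ \le\ \varepsilon(k)\ \le\ P_f. \tag{12}$$

The upper bound is the QRS code, and the lower bound is proved in Appendix C. For codes judged only on perfect recovery, Eq. (2) shows that any two decodable sets share at least $k$ photons. That case is the setting of the intersection theorems of Katona [19] and of Ahlswede and Khachatrian [20]. Result 2 covers approximate and probabilistic recovery as well.

## IV. Optimal quantum network aggregation - II

Our second scenario is a packet that exceeds the capacity. Success is then exponentially unlikely [7,8], and we would like the exact exponent. Equation (4) cannot give it, since its right-hand side never exceeds one half. Paths with $p_j<1/2$ can be useful here, so we again allow all $p_j\in(0,1)$.

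**Result 3.** *For every network, every code and every $0\le\alpha\le1$,*
$$F\le\Big(\frac{2^n}{d^k}\Big)^{\alpha}\prod_j\max\big\{1,\ p_jd^{\alpha c_j}+q_jd^{-\alpha c_j}\big\}^{n_j}. \tag{13}$$
*Suppose further that $n\to\infty$ with $M$, $p_j$, $c_j$ fixed, $n_j/n\to\gamma_j$ and $k/n\to R\in(0,\sum_j\gamma_jc_j)$, and that $d\to\infty$ at any speed. Then the largest fidelity satisfies*
$$-\frac1n\ln F\ \to\ E(R)=\sup_{\theta\ge0}\Big[\theta R-\sum_j\gamma_j\max\{0,\varphi_j(\theta)\}\Big], \tag{14}$$
*where $\varphi_j(\theta)=\ln(p_je^{\theta c_j}+q_je^{-\theta c_j})$. For prime powers $d>\sum_jn_jc_j$, this exponent is attained by QRS codes that fill some photons and leave the others empty.*

The proof is in Appendix D. Unlike the general formula of Ref. [8], Eq. (14) needs no regularization. The factor $2^n$ in Eq. (13) costs one qubit per photon, which becomes negligible as $d$ grows.

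As an illustration, take one path with $c_1=1$ and $p<1/2$, whose capacity is zero. Sending the $k$ qudits bare succeeds with probability $p^k$. For $R\le1-2p$, Eq. (14) gives $E(R)=R\ln(q/p)$. The best fidelity is thus $(p/q)^ke^{o(n)}$, and a QRS code on about $k/(1-2p)$ photons achieves it.

## V. Conclusions

We have determined how an aggregated network should be loaded and how well it can perform. Below capacity, loads follow the log-odds of arrival until the photons are full. The resulting infidelity is optimal among all quantum codes to within a constant factor. Above capacity, QRS codes attain the exact strong converse exponent when the photon dimension is large.

Some questions remain. The constant in Result 1 depends on the number of paths and we have not optimized it, although Eqs. (4) and (13) are explicit for every network. For a fixed small $d$, we have not found the optimum when the loads are fractional, nor the exact exponent above capacity. Gate errors and the delays of Ref. [4] are also outside our model.

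## Appendix A: Two facts about general codes

*Overlap of two decoders [7].* Let $|\psi\rangle$ purify the encoded state of the photons and the $K$-dimensional reference. Dilate Bob's decoder for the set $S$ to an isometry $\sum_a|a\rangle\otimes V_{S,a}$, where $a=1,\dots,K$ labels the output. Define
$$B_S=K^{-1/2}\sum_a\langle a|_{\rm ref}\otimes V_{S,a},$$
extended by the identity on all other systems. This is a contraction, and $F_S=\|B_S\psi\|^2$. We claim that for all $S$ and $T$,
$$\|B_SB_T^\dagger\|\le D_{S\cap T}/K. \tag{A1}$$

Choose a basis $|x\rangle$ of the common photons. Write $V_{S,a}=\sum_xU_{a,x}\otimes\langle x|$ and $V_{T,a}=\sum_xU'_{a,x}\otimes\langle x|$, where $U_{a,x}$ acts on $S\setminus T$ and $U'_{a,x}$ on $T\setminus S$. For each $x$ we have $\sum_aU_{a,x}^\dagger U_{a,x}=I$, and likewise for $U'$. Then
$$B_SB_T^\dagger=\frac1K\sum_x\sum_a(I\otimes U'_{a,x})^\dagger(U_{a,x}\otimes I).$$
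Each inner sum is the adjoint of one isometry times another isometry, so its norm is at most one. This proves Eq. (A1).

The operator $B_S^\dagger B_S+B_T^\dagger B_T$ has the same norm as the $2\times2$ block matrix with entries $B_SB_S^\dagger$, $B_SB_T^\dagger$, $B_TB_S^\dagger$, $B_TB_T^\dagger$. That norm is at most $1+D_{S\cap T}/K$, which gives Eq. (2).

*Random subspace codes.* This is the standard decoupling argument [21]. Use a subspace of dimension $d^{w'_j}$ in each photon of path $j$, and let $X'$ be the sum (1) for these loads. Encode by a Haar-random isometry, assuming $k\le\sum_jn_jw'_j$. For a given $S$, let $D_B$ and $D_E$ be the received and lost dimensions, so that $D_B/D_E=d^{X'}$. Let $\rho$ be the state of the reference and the lost photons. Its mean purity is
$$\mathbb E\,\mathrm{Tr}\rho^2=\frac{D_B(D_E^2-1)+D_E(D_B^2-1)/K}{D_B^2D_E^2-1}\le\frac1{D_B}+\frac1{KD_E}.$$
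Uhlmann's theorem and Hölder's inequality give a decoder with
$$F_S\ge\frac{(\mathrm{Tr}\sqrt\rho)^2}{KD_E}\ge\frac1{KD_E\,\mathrm{Tr}\rho^2}.$$
By Jensen's inequality, some code therefore has
$$F\ge\mathbb E_\mu\,\frac1{1+d^{\,k-X'}}. \tag{A2}$$

## Appendix B: The water-filling bounds

Here we prove Result 1. All implied constants depend only on the fixed parameters, and $n$ is large.

*Tilting.* Define $r_j=p_je^{-\theta w_j}/(p_je^{-\theta w_j}+q_je^{\theta w_j})$. Then
$$2r_j-1=\max\{0,\tanh(\ell_j/2-\theta c_j)\},$$
so $1/2\le r_j\le p_j$. Call path $j$ *active* if $r_j>1/2$. An active path has $w_j=c_j$. At least one path is active because $k\ge1$, and hence $\theta<\theta_{\max}=\max_j\ell_j/(2c_j)$.

Let $\nu=\prod_j\nu_j$, where $\nu_j$ is binomial with parameters $n_j$ and $r_j$. Direct substitution gives
$$\mu(\mathbf s)=\Lambda\,e^{\theta(X(\mathbf s)-k)}\,\nu(\mathbf s). \tag{B1}$$
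Under $\nu$, the variable $X$ is a sum of $n$ bounded independent terms. Its mean is $k$ by Eq. (5), and its variance is $\Theta(n)$.

*The size of $Q$.* The Berry-Esseen theorem has two consequences under $\nu$. First, $X$ lies in any given unit interval with probability $O(n^{-1/2})$. Second, there is a constant $b_0$ such that every interval of length $b\ge b_0$ inside $[k-2\sqrt n,k+2\sqrt n]$ has probability $\Omega(b/\sqrt n)$.

Let $|x-k|\le c_{\max}+2$. Summing Eq. (B1) over the unit intervals below $x$ gives
$$Q(x)=O(\Lambda)\min\{1,\ 1/(\theta\sqrt n)\}.$$
For the reverse bound, keep only the interval $[x-b,x)$ with $b=b_0+\min\{\sqrt n,1/\theta\}$. On it $e^{\theta(X-k)}=\Omega(1)$, so $Q(x)=\Omega(\Lambda b/\sqrt n)$. This proves Eq. (10).

*Choosing the reflection.* Put $\bar u_j=n_j(2r_j-1)$, so that $\sum_jc_j\bar u_j=k$. Start from $u_j=\lceil\bar u_j\rceil$. Lower $u_j$ by one on the active paths, one path after another, until $x_0=\sum_jc_ju_j$ first falls below $k$. This must happen, since $\lceil\bar u_j\rceil-1<\bar u_j$. We obtain
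$$|u_j-\bar u_j|\le1,\qquad k-c_{\max}\le x_0\le k-1,$$
with $u_j=0$ on inactive paths. Since $w_j=c_j$ wherever $u_j\ne0$, the reflection satisfies $X(\mathbf s')=2x_0-X(\mathbf s)$.

*Near symmetry of $\nu$.* Let $\delta_j(s_j)=|\nu_j(s_j)-\nu_j(s_j')|$. On an inactive path $\delta_j=0$, because $r_j=1/2$ and $s_j'=n_j-s_j$.

On an active path put $y=s_j-n_jr_j$, and let $g$ be the centered normal density of variance $n_jr_j(1-r_j)$. For $|y|\le n_j^{2/3}$, Stirling's formula gives
$$\nu_j(s_j)=g(y)\exp O\big((1+|y|)/n+|y|^3/n^2\big).$$
For larger $|y|$, Hoeffding's inequality gives $\nu_j(s_j)\le e^{-2y^2/n_j}$. Together these yield, for all integers $s_j$,
$$\nu_j(s_j)=g(y)+O\big(n^{-1}e^{-y^2/n_j}\big).$$
The reflection sends $y$ to $-y+(u_j-\bar u_j)$. As $g$ is even and $|g'(y)|=O(n^{-1}e^{-y^2/n_j})$, we find
$$\delta_j(s_j)=O\big(n^{-1}e^{-y^2/(2n_j)}\big).$$

Now change one coordinate at a time from $\mathbf s$ to $\mathbf s'$:
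$$|\nu(\mathbf s)-\nu(\mathbf s')|\le\sum_j\delta_j(s_j)\prod_{i<j}\nu_i(s_i')\prod_{i>j}\nu_i(s_i). \tag{B2}$$
The sum of Eq. (B2) over all $\mathbf s$ is $O(n^{-1/2})$. Its sum over those $\mathbf s$ with $X(\mathbf s)$ in a given unit interval is $O(n^{-1})$. Indeed, only active $j$ contribute, and with the other counts fixed at most one value of $s_j$ puts $X$ in the interval.

*The lower bound.* If $X(\mathbf s)<x_0$, then $X(\mathbf s')>X(\mathbf s)$. Equation (B1) therefore gives
$$\min\{\mu(\mathbf s),\mu(\mathbf s')\}\ge\mu(\mathbf s)-\Lambda e^{\theta(X(\mathbf s)-k)}|\nu(\mathbf s)-\nu(\mathbf s')|.$$
The half-sum in Eq. (4) is at least the sum of these minima over $X(\mathbf s)<x_0$. The first terms add up to $Q(x_0)$. By the two estimates following Eq. (B2), the subtracted terms add up to at most
$$O(\Lambda)\min\Big\{\frac1{\sqrt n},\ \frac1n\sum_{b\ge0}e^{-\theta b}\Big\}=O\Big(\frac{\Lambda}{\sqrt n\,(1+\theta\sqrt n)}\Big).$$
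By Eq. (10) this is $O(Q(x_0)/\sqrt n)$. Since $Q(x_0)\ge Q(k-c_{\max})$, Eq. (8) follows.

*The upper bound.* Apply Eq. (A2) with $d^{w_j'}=\lfloor d^{w_j}\rfloor$. Integer loads are unchanged, and the active paths alone have total load at least $k$. Every nonzero load is bounded below by a positive constant, because $\theta<\theta_{\max}$. For $d\ge n^A$ with $A$ large, we thus have $d^{w_j}\ge3n$ for these loads, and so $0\le w_j-w_j'\le1/n$. We also have $e^\theta\le d/2$.

Under either hypothesis of Result 1, then, $X'\ge X-1$ and $e^\theta/d$ is bounded away from one. Hence
$$\varepsilon(k)\le\mathbb E_\mu\min\{1,d^{\,k+1-X}\}\le Q(k+2)+\sum_{b\ge2}d^{\,1-b}\Pr(k+b\le X<k+b+1).$$
By Eq. (B1), each probability in the sum is $O(\Lambda e^{\theta b}/\sqrt n)$. The sum is therefore $O(\Lambda/(d\sqrt n))$, which is $O(Q(k+2)/d)$ by Eq. (10). This proves Eq. (9).

*Equal loads.* Finally, consider a fixed rate in the range (11), with $n_j/n\to\gamma_j>0$ and $k/n\to R\ge0$. Write $D(r\|p)$ for the binary relative entropy. By Eq. (B1), the water-filling exponent is $\sum_j\gamma_jD(r_j\|p_j)$.

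By Cramér's theorem [24], the QRS code that fills all the photons has exponent
$$\min\Big\{\sum_j\gamma_jD(\tilde r_j\|p_j):\ \sum_j\gamma_j(2\tilde r_j-1)\le R\Big\}.$$
The unique minimizer lowers both log-odds by the same amount. The point $(r_1,r_2)$ is feasible, but it lowers them by $2\theta$ and by $\ell_2<2\theta$. The equal-load exponent is thus strictly smaller.

## Appendix C: Identical photons

We prove the lower bound in Eq. (12). Put $m=(n+k)/2\le np$, and let $b(s)$ be the probability that $s$ photons arrive. For $1\le j\le m$ define
$$R_j=\frac{b(m+j-1)}{b(m-j)},\qquad \Delta_j=b(m+j-1)-b(m-j).$$
We have $R_1=(n-m+1)p/(mq)>1$. As long as $R_j>0$ and $j<m$,
$$\frac{R_{j+1}}{R_j}=\frac{p^2}{q^2}\,\frac{(n-m+1)^2-j^2}{m^2-j^2}.$$
This ratio is nonincreasing in $j$, since $n-m+1\le m$. The $\Delta_j$ are therefore nonnegative up to some index and negative afterwards.

Their total is $\Pr(s\ge m)-\Pr(s<m)$. This is nonnegative, because a binomial median is at least $\lfloor np\rfloor\ge m$ [22]. Hence every partial sum $\Delta_1+\dots+\Delta_J$ is nonnegative.

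Sets of sizes $s$ and $t$ with $s+t\le2m-1$ can be chosen to share at most $k-1$ photons. Averaging Eq. (2) over permutations gives $e(s)+e(t)\ge1-1/d$ for such sizes. Let $h_j$ be the smallest $e(t)$ with $m\le t\le\min\{n,m+j-1\}$. Then $e(m-j)\ge1-1/d-h_j$, and $e(m+j-1)\ge h_j$ when $m+j-1\le n$. It follows that
$$1-F\ge(1-1/d)P_f+\sum_{j=1}^mh_j\Delta_j .$$
The $h_j$ are nonnegative and nonincreasing, so summation by parts shows that the last sum is nonnegative.

## Appendix D: Packets above capacity

We compare decoders through a signed matrix, as in Refs. [7,10]. Like Friedgut [23], we record intersections by an order of vanishing. Our additional step is to choose the matrix as a bounded analytic function and apply complex interpolation.

*The decoders.* Let $|v_S\rangle=B_S^\dagger B_S|\psi\rangle$. By Appendix A,
$$\langle\psi|v_S\rangle=F_S,\qquad \|v_S\|^2\le F_S,\qquad |\langle v_S|v_T\rangle|\le\frac{D_{S\cap T}}K\sqrt{F_SF_T}. \tag{D1}$$

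*One photon.* Equation (13) is trivial for $\alpha=0$, so take $\alpha>0$. Consider a photon of dimension $D$ and arrival probability $p$. Put $t=D^{-\alpha}$ and $Z=\max\{1,p/t+qt\}$. Note that $p/t+qt>1$ exactly when $p>qt$.

If $p>qt$, put $a=qt/p$ and
$$\lambda_0(\zeta)=Z\,\frac{\zeta+a}{1+a\zeta},\qquad\lambda_1(\zeta)=Z\,\frac{\zeta-t}{1-t\zeta}.$$
If $p\le qt$, put
$$\lambda_0(\zeta)=1,\qquad\lambda_1(\zeta)=\frac p{qt}\,\frac{\zeta-t}{1-t\zeta}.$$
In both cases these functions are analytic on $|\zeta|\le1$ with modulus at most $Z$. They satisfy
$$\lambda_0(t)=1,\qquad\lambda_1(t)=0,\qquad p\lambda_0(0)+q\lambda_1(0)=0 .$$

In the basis (arrived, lost), take the orthonormal vectors $\xi=(\sqrt p,\sqrt q)^T$ and $\eta=(\sqrt q,-\sqrt p)^T$, and set
$$W(\zeta)=\lambda_0(\zeta)\,\xi\xi^T+\lambda_1(\zeta)\,\eta\eta^T .$$
Then $\|W(\zeta)\|\le Z$ and $W(t)=\xi\xi^T$. The (arrived, arrived) entry is $p\lambda_0+q\lambda_1$, which vanishes at $\zeta=0$. By the Schwarz lemma its modulus is at most $Z|\zeta|$.

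*All photons.* On the strip $0\le\mathrm{Re}\,z\le1$, let $\mathcal W(z)=\bigotimes_iW_i(D_i^{-z})$, where $i$ runs over the photons. Its rows and columns are labeled by sets of photons. Put $\mathcal Z=\prod_iZ_i$ and
$$f(z)=\sum_{S,T}\mathcal W(z)_{ST}\sqrt{\mu(S)\mu(T)}\,\langle v_S|v_T\rangle .$$
This function is analytic, and we bound it in three ways.

First, throughout the strip,
$$|f(z)|\le\mathcal Z\sum_S\mu(S)\|v_S\|^2\le\mathcal ZF .$$
Second, on $\mathrm{Re}\,z=1$ we have $|\mathcal W_{ST}|\le\mathcal Z/D_{S\cap T}$. Equation (D1) and the Cauchy-Schwarz inequality then give
$$|f(z)|\le\frac{\mathcal Z}K\Big(\sum_S\sqrt{\mu(S)F_S}\Big)^2\le\frac{2^n}K\,\mathcal ZF .$$
Third, $\mathcal W(\alpha)_{ST}=\sqrt{\mu(S)\mu(T)}$, so
$$f(\alpha)=\Big\|\sum_S\mu(S)v_S\Big\|^2\ge\Big|\sum_S\mu(S)\langle\psi|v_S\rangle\Big|^2=F^2 .$$
Hadamard's three-lines theorem now yields $F^2\le(2^n/K)^\alpha\mathcal ZF$, which is Eq. (13).

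*The exponent.* Fix $\theta\ge0$ and take $\alpha=\theta/\ln d$, which is at most one for large $d$. Equation (13) becomes
$$-\ln F\ge\theta\Big(k-\frac n{\log_2d}\Big)-\sum_jn_j\max\{0,\varphi_j(\theta)\}.$$
Hence $\liminf(-\frac1n\ln F)\ge E(R)$.

For the other direction, fill a fraction $x_j\in[0,1]$ of the photons on path $j$ and leave the rest empty. The QRS code has $F\ge\Pr(X\ge k)$. For any $d$, Eq. (A2) gives a code with $F\ge\frac12\Pr(X\ge k)$.

The limiting logarithmic moment generating function of $X$ is $\sum_j\gamma_jx_j\varphi_j$, which is finite and smooth. For every $R'>R$, the Gärtner-Ellis theorem [24] therefore gives
$$\limsup\Big(-\frac1n\ln\Pr(X\ge k)\Big)\le\sup_{\theta\ge0}\Big[\theta R'-\sum_j\gamma_jx_j\varphi_j(\theta)\Big].$$
The bracket is concave in $\theta$ and affine in $x$, and $x$ ranges over a compact cube. By Sion's minimax theorem, the minimum of the right-hand side over $x$ is $E(R')$.

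The function $E$ is convex. It is finite below $\sum_j\gamma_jc_j$, since $\varphi_j(\theta)\ge\theta c_j+\ln p_j$, and so it is continuous there. Letting $R'$ decrease to $R$ proves Eq. (14).
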